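\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{First order weak approximation schemes for controlled L\'evy-driven SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the weak approximation of L\'evy-driven stochastic differential equations whose coefficients are controlled so as to minimize an expectation. The value function of such a problem is in general not differentiable, even for smooth data. We prove that, for data with Lipschitz first derivatives, holding the control constant on a jump-adapted grid of mesh $h$ changes the value by $O(h\log^3(1/h))$. The result holds in any dimension, for every L\'evy process with a fourth moment, and without ellipticity or convexity. For Brownian noise it shows that piecewise constant policies have the optimal order one, up to the logarithm. The driving process may also be replaced by one which matches its moments. For stable-like small jumps this gives finite intensity schemes of order arbitrarily close to one. The Euler scheme has order at most $1/2$ on the same class of problems.
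\end{abstract}

\noindent Key words: L\'evy-driven stochastic differential equation, stochastic control, jump-adapted discretization, moment matching, piecewise constant policies, weak approximation.

\medskip

\noindent 2020 Mathematics Subject Classification: Primary 60H35, Secondary 93E20, 65C30, 60G51.

\section{Introduction}

Let $Z$ be a square integrable L\'evy martingale in $\R^d$, with Gaussian covariance $\Sigma$ and L\'evy measure $\nu$. Either of the two may vanish. A control is a process $(a_t)$, predictable in the filtration of $Z$, with values in a compact metric space $A$. It determines the $\R^m$-valued process
\begin{equation}\label{sde}
X_t=x+\int_0^t b(X_s,a_s)\,ds+\int_0^t\sigma(X_{s-},a_s)\,dZ_s .
\end{equation}
Our aim is to approximate the value
$$
V(x)=\inf_{(a_t)}E[f(X_1)].
$$
Running costs and time-dependent coefficients can be included by adding coordinates to $X$.

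When $A$ is a single point, this is the classical weak approximation problem. For smooth data the Euler scheme has weak order one \cite{PT}, which is twice its strong order. Jump-adapted schemes \cite{Ru,KT} put discretization dates at the large jumps of $Z$. Tankov \cite{Ta} combined them with finite intensity approximations which match the moments of $Z$, and obtained arbitrarily high orders for stable-like processes; see also \cite{KOT}. These results rest on a Taylor expansion of the solution of the Kolmogorov equation.

With a control, the corresponding function need not be differentiable, however smooth the data are. For instance, $dX^1=0$, $dX^2=a_t\sin X^1dt$, $A=[-1,1]$ and $f(x)=x_2$ give $V(x)=x_2-|\sin x_1|$. The standard remedy is Krylov's method of shaking the coefficients and mollifying \cite{K99,K00}. For diffusions with Lipschitz data, Krylov \cite{K99} showed that controls which are constant on intervals of length $h$ give the value up to $O(h^{1/6})$. Jakobsen, Picarelli and Reisinger \cite{JPR} improved this to $O(h^{1/4})$. The method has been applied to general monotone schemes \cite{BJ}, to moment matching \cite{PR} and to equations with jumps \cite{JKL,BJK}. Order one is available when the value functions are \emph{assumed} to be smooth \cite{JPR,RSTZ}. To our knowledge, no order above $1/2$ has been obtained for general degenerate problems from assumptions on the data alone. Thus it was not known whether the gain of weak over strong approximation survives optimization.

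In this paper we show that it does. If $b$, $\sigma$ and $f$ have Lipschitz first derivatives, controls which are constant on a jump-adapted grid with $O(1/h)$ dates give the value up to $O(h\log^3(1/h))$. If in addition $Z$ is replaced by a process with the same moments of order less than $n$, the error is $O(h^{1-2/n}\log(1/h))$ for each fixed $n\ge3$. It is essential that these schemes modify only the control and the noise. Freezing the coefficients, as the Euler scheme does, can produce an error of order $\sqrt h$.

The proof starts from Krylov's perturbed control problem but uses a different regularization. Mollifying at scale $\sqrt h$ costs $\sqrt h$ at a kink of the value function. We average instead over an ellipsoid, chosen at each point to be as large as possible while the value function stays nearly affine on it. These ellipsoids are analogous to the sections in Caffarelli's theory of the Monge--Amp\`ere equation \cite{Ca}. They are thin across kinks, but we show that they are wide in every direction in which the noise acts. To verify the Bellman inequality, we move the ellipsoid with the linearized flow, and we undo the averaging over one time step while keeping the kernel nonnegative. The last step is related to the convolution quotients of Ruzsa and Sz\'ekely \cite{RS}.

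Section \ref{s.basic} defines the approximations and states the error bound, which is proved in Section \ref{s.proof}. Section \ref{s.pc} treats piecewise constant controls, rate-optimality and the Euler scheme. Section \ref{s.fi} applies the bound to finite intensity schemes.

\section{Moment matching approximations of the control problem}\label{s.basic}

We make the following assumption throughout.
\begin{description}
\item[$\mathbf{(H)}$] The functions $b$ and $\sigma$ are continuous on $\R^m\times A$ and bounded by $L$. The functions $b$, $\sigma$ and $f$ are differentiable in $x$, and their derivatives are bounded by $L$ and $L$-Lipschitz in $x$. Moreover, $E|Z_1|^2+\int|\zeta|^4\nu(d\zeta)\le L$.
\end{description}
Unless stated otherwise, $c$ and $C$ are positive constants which depend only on $m$, $d$ and $L$. After reducing $d$ if necessary, we assume that $Z$ is not confined to a proper subspace.

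Fix $h\in(0,1/2]$. We call a jump small if it belongs to
$$
\mathcal S_h=\{\zeta\in\R^d:\ |\xi\cdot\zeta|\le E|\xi\cdot Z_h|\ \text{ for all }\xi\in\R^d\}.
$$
For $d=1$ this means $|\zeta|\le E|Z_h|$. Let $n\ge3$. A L\'evy martingale $Z'$ with characteristics $(\Sigma',\nu')$ is an \emph{approximation of order $n$} if $Z'_1$ and $Z_1$ have the same covariance, $\nu'=\nu$ outside $\mathcal S_h$, and
$$
\int_{\mathcal S_h}\zeta_{i_1}\cdots\zeta_{i_k}\,\nu'(d\zeta)=\int_{\mathcal S_h}\zeta_{i_1}\cdots\zeta_{i_k}\,\nu(d\zeta),\qquad 3\le k\le n-1,\quad 1\le i_j\le d.
$$
The process $Z$ itself is an approximation of every order. We write $V'$ for the value of the problem driven by $Z'$.

Next, choose a Borel set $S\subset\mathcal S_h$ with $h\nu'(\mathcal S_h\setminus S)\le L$, for example $S=\mathcal S_h$. As in \cite{De}, define the discretization dates by $\tau_0=0$ and
$$
\tau_{k+1}=(\tau_k+h)\wedge\inf\{t>\tau_k:\ \Delta Z'_t\notin S\cup\{0\}\}.
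$$
A control is \emph{jump-adapted} if on each interval $(\tau_k,\tau_{k+1}]$ it equals an $\mathcal F_{\tau_k}$-measurable random variable. Let $V'_h$ be the value of the problem driven by $Z'$ when only such controls are allowed. We drop the prime when $Z'=Z$.

The first proposition identifies the scale of the noise. Here $\mathbb B$ is the closed unit ball.

\begin{proposition}\label{p.scale}
There is an invertible matrix $T$ with $|T|\le C\sqrt h$ and $T\mathbb B\subset\mathcal S_h\subset\sqrt d\,T\mathbb B$ such that every approximation $Z'$ satisfies
\begin{gather}
|T^{-1}\Sigma'(T^{-1})^*|+\int|T^{-1}\zeta|\wedge|T^{-1}\zeta|^2\,\nu'(d\zeta)\le C/h,\label{upper}\\
E|\xi\cdot Z'_{kh}|\ge c\sqrt k\,|T^*\xi|,\qquad \xi\in\R^d,\ k\ge1.\label{lower}
\end{gather}
\end{proposition}

\begin{proof}
The symmetric convex body $\mathcal S_h$ has support function $E|\xi\cdot Z_h|$, which is at most $\sqrt{Lh}\,|\xi|$. John's theorem gives $T$, and $E|T^{-1}Z_h|\le C$.

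By \cite{MR}, a centered infinitely divisible vector $\eta$ with L\'evy measure $\mu\neq0$ and no Gaussian part satisfies
\begin{equation}\label{MR}
E|\eta|\ge l/4,\quad\text{where $l$ is defined by}\quad\int\frac{|\zeta|}{l}\wedge\frac{|\zeta|^2}{l^2}\,\mu(d\zeta)=1 .
\end{equation}
By Jensen's inequality, the Gaussian and jump parts of $T^{-1}Z_h$ each have first absolute moment at most $C$. This proves \eqref{upper} for $Z$. It follows for $Z'$, since $\nu'=\nu$ outside $\mathcal S_h$ and the covariances agree.

Let $|T^*\xi|=1$. Write $\xi\cdot Z'_h=\eta_1+\eta_2$, where $\eta_2$ is the compensated sum of the jumps outside $\mathcal S_h$. The law of $\eta_2$ and the variance $v$ of $\eta_1$ are the same as for $Z$. Hence $1\le E|\xi\cdot Z_h|\le\sqrt v+E|\eta_2|$. Also $E\eta_1^4\le3v^2+dv$, so H\"older's inequality gives $E|\eta_1|\ge v(3v+d)^{-1/2}$. Therefore $E|\xi\cdot Z'_h|\ge\max(E|\eta_1|,E|\eta_2|)\ge c$. The Marcinkiewicz--Zygmund inequality extends this to \eqref{lower}.
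\end{proof}

In particular,
\begin{equation}\label{big}
\Lambda:=\nu'(S^c)\le C/h,\qquad \int_{S^c}|T^{-1}\zeta|\,\nu'(d\zeta)\le C/h,
\end{equation}
so the expected number of dates in $[0,1]$ is at most $C/h$. Since $\mathcal S_h$ is bounded, $Z'$ also satisfies the moment bound in $\mathbf{(H)}$, with $C$ in place of $L$.

\begin{theorem}\label{t.main}
Assume $\mathbf{(H)}$ and let $Z'$ be an approximation of order $n\ge3$. Then for all $x\in\R^m$,
$$
|V'_h(x)-V(x)|+|V'(x)-V(x)|\le C\,h\log(1/h)\,\max\{\log^2(1/h),\,h^{-2/n}\}.
$$
The constant depends only on $m$, $d$ and $L$.
\end{theorem}

\section{Proof of the error bound}\label{s.proof}

Set
$$
K=C_*\max\{\log(1/h),h^{-1/n}\},\qquad \beta=K^2h .
$$
The constant $C_*\ge 2$ will be chosen large, depending only on $m,d,L$. The other constants in this section do not depend on it. All values lie within $C$ of $f(x)$, so we may assume that $h$, and hence $\beta$, is small.

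Let $Z'$ and $Z''$ be any two approximations of order $n$. We shall prove that
\begin{equation}\label{goal}
V'_h\le V''+C\beta\log(1/\beta).
\end{equation}
This implies the theorem. Indeed, taking $Z''=Z$ gives $V'\le V'_h\le V+C\beta\log(1/\beta)$. Exchanging the two processes, with $S=\mathcal S_h$, gives $V\le V_h\le V'+C\beta\log(1/\beta)$.

\paragraph{The perturbed problem}
For a jump-adapted control and a predictable square integrable process $e=(e^0,e^1)$, let
\begin{equation}\label{pert}
dY_r=(b(Y_r,a_r)+e^0_r)\,dr+(\sigma(Y_{r-},a_r)+e^1_r)\,dZ'_r,\qquad Y_0=x.
\end{equation}
By It\^o's formula, applied after smoothing $f$, there is a constant $C_1$ such that for bounded stopping times $\vartheta\le\vartheta'$,
\begin{equation}\label{ito}
|E[f(Y_{\vartheta'})-f(Y_\vartheta)]|\le C_1E\int_\vartheta^{\vartheta'}(1+|e_r|^2)\,dr .
\end{equation}
We assume that $C_1\beta\le1$. For $t\in[0,1]$ define
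$$
U(t,x)=\inf_{a,e}E\Big[f(Y_{1-t})+\frac1\beta\int_0^{1-t}|e_r|^2dr\Big].
$$
Set $U(t,x)=U(0,x)+C_1t$ for $t<0$, and $U(t,x)=f(x)+C_1(t-1)$ for $t>1$.

\begin{proposition}\label{p.U}
The function $U$ is $C$-Lipschitz on $\R\times\R^m$, and $U(0,\cdot)\ge V'_h-C\beta$. There is a constant $C_0$ such that $U(t,x)-C_0|x|^2$ is concave in $x$ for all $t$. If $Y$ solves \eqref{pert} with a constant control, and $\vartheta$ is a bounded stopping time with values among the dates $\tau_k$, then for all $t\in\R$,
\begin{equation}\label{dpp}
U(t,x)\le E\Big[U(t+\vartheta,Y_\vartheta)+\frac1\beta\int_0^\vartheta|e_r|^2dr\Big].
\end{equation}
\end{proposition}

\begin{proof}
Fix $(a,e)$ and $r\le1$, and let $X$ be the solution with $e=0$. Gronwall's lemma gives $E|Y_r-X_r|^2\le CE\int_0^1|e_s|^2ds$. Together with $C\sqrt q\le q/\beta+C^2\beta$, this proves the lower bound on $U(0,\cdot)$.

The process $e$ cancels in differences of solutions. The Burkholder and Gronwall inequalities, with the fourth moment of $\nu'$, therefore give
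$$
E|Y_r^{x+y}-Y_r^x|^4\le C|y|^4,\qquad E|Y_r^{x+y}+Y_r^{x-y}-2Y_r^x|^2\le C|y|^4 .
$$
Thus the cost of each pair $(a,e)$ is $C$-Lipschitz in $x$ and has second differences at most $C|y|^2$. Both properties pass to the infimum. By \eqref{ito} and $C_1\beta\le1$, shortening the horizon by $r$ raises the cost by at most $C_1r$. So does lengthening it, if we put $e=0$ on the added interval. Hence $U$ is $C_1$-Lipschitz in $t$.

Let $t\in[0,1]$. The dates after $\vartheta$ are the dates of the L\'evy process $Z'_{\vartheta+\cdot}-Z'_\vartheta$. On $\{t+\vartheta\le1\}$ we may therefore continue with a nearly optimal pair. It can be chosen on a countable partition, because $U$ and the individual costs are continuous. On $\{t+\vartheta>1\}$ we use \eqref{ito} between $1-t$ and $\vartheta$. This proves \eqref{dpp} for $t\in[0,1]$. For $t>1$ it follows from \eqref{ito}. For $t<0$ it follows from the case $t=0$, since $U(\vartheta,y)+C_1t\le U(t+\vartheta,y)$.
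\end{proof}

Given $(t,x)$, choose a supergradient $p$ of $U(t,\cdot)$ at $x$ and put
$$
D(y)=U(t,x)+p\cdot y+C_0|y|^2-U(t,x+y).
$$
This function is convex, and $0\le D(y)\le C(|y|+|y|^2)$. In the directions of the noise it is much smaller.

\begin{proposition}\label{p.D}
For all $a\in A$ and $w\in\R^d$, we have $D(\sigma(x,a)Tw)\le Ch(1+|w|^2)$.
\end{proposition}

\begin{proof}
Write $\sigma=\sigma(x,a)$. Let $s=kh$ with $k\ge1$, and let $\vartheta\in[s,2s]$ be the first date not earlier than $s$. With $e=0$ we have $E|Y_\vartheta-x-\sigma Z'_\vartheta|\le Cs$. So \eqref{dpp} gives $U(t,x)\le EU(t,x+\sigma Z'_\vartheta)+Cs$. By optional stopping and convexity,
$$
ED(\sigma Z'_s)\le ED(\sigma Z'_\vartheta)\le Cs .
$$
Consider the vectors $E[\theta Z'_s]$, where $\theta$ is a random variable with values in $[0,1]$. They form a compact convex set with support function $\frac12E|\xi\cdot Z'_s|$. By \eqref{lower}, this set contains $Tw$ for some $k\le C(1+|w|^2)$. Then $D(\sigma Tw)\le E[\theta D(\sigma Z'_s)]\le Ckh$.
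\end{proof}

\paragraph{The averaging ellipsoid}
For $y=(s,z)\in\R\times\R^m$, write $\langle y\rangle=(1+|y|^2)^{1/2}$. Let $\kappa$ be the probability density proportional to $\langle y\rangle^{-m-7}$. This is a Student density. A random vector $(s,z)$ with this density has a finite fourth moment, and is the product of a standard Gaussian vector and an independent positive scalar. For an $m\times m$ matrix $M$, put
$$
\varphi(t,x,M)=EU(t+\beta s,x+Mz),
$$
which depends on $M$ only through $MM^*$. Let $C_2=1+C_0Ez_1^2$. For positive definite $Q$ define
\begin{gather*}
\chi(t,x,Q)=\varphi(t,x,Q^{1/2})-C_2\tr Q+\beta\log\det(Q/\beta^2),\\
\psi(t,x)=\sup_{Q>0}\chi(t,x,Q).
\end{gather*}

\begin{proposition}\label{p.psi}
The function $\psi$ is $C$-Lipschitz, and
\begin{equation}\label{close}
U-C\beta\le\psi\le U+C\beta\log(1/\beta).
\end{equation}
The supremum is attained. If $Q$ is a maximizer at $(t,x)$ and $M=Q^{1/2}$, then for all $a\in A$,
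\begin{equation}\label{M}
|M|\le C\sqrt\beta,\quad |M^{-1}|\le\frac C\beta,\quad |M^{-1}\sigma(x,a)T|\le\frac CK,\quad ED(Mz)\le C\beta .
\end{equation}
\end{proposition}

\begin{proof}
The functions $\chi(\cdot,\cdot,Q)$ are uniformly Lipschitz. Let $H(Q)=ED(Q^{1/2}z)+\tr Q$. Since $U$ is Lipschitz in time and $Ez=0$,
\begin{equation}\label{chi}
\chi(t,x,Q)=U(t,x)-H(Q)+\beta\log\det(Q/\beta^2)+O(\beta),
\end{equation}
uniformly in $Q$. This tends to $-\infty$ when $\tr Q\to\infty$ or $\det Q\to0$, so a maximizer $Q$ exists. The Gaussian representation of $z$ and the convexity of $D$ give, for every $Q'\ge0$,
$$
H\big(\tfrac14(Q+Q')\big)\le\tfrac12\big(H(Q)+H(Q')\big).
$$
We compare $Q$ with $\frac14(Q+Q')$ in \eqref{chi} and obtain
$$
\tfrac12H(Q)+\beta\log\det(I+Q^{-1}Q')\le C\beta+\tfrac12H(Q').
$$
Taking $Q'=0$ gives $H(Q)\le C\beta$, which proves the first and last bounds in \eqref{M}. More generally, $\tr(Q^{-1}Q')\le C$ whenever $H(Q')\le C\beta$. This applies to $Q'=\beta^2I$. By Proposition \ref{p.D} and $|T|\le C\sqrt h$, it also applies to $Q'=K^2\sigma TT^*\sigma^*$, where $\sigma=\sigma(x,a)$. This proves the other two bounds. Finally, \eqref{close} follows by evaluating \eqref{chi} at $\beta^2I$ and at the maximizer.
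\end{proof}

\paragraph{The generator inequality}
Fix $(t,x)$, $a\in A$ and a matrix $M$ as in Proposition \ref{p.psi}. Write $b=b(x,a)$ and $\sigma=\sigma(x,a)$. Let $J_0$ and $J(\zeta)$ be the Jacobian matrices at $x$ of $b(\cdot,a)$ and $\sigma(\cdot,a)\zeta$. We move the ellipsoid by the linearized dynamics, setting
$$
\Phi(r,\zeta)=\varphi\big(t+r,\ x+rb+\sigma\zeta,\ (I+rJ_0+J(\zeta))M\big).
$$
This function is Lipschitz, and it is smooth near the origin. Let $\mathcal L'$ be the generator of $(r,Z'_r)$ evaluated at the origin:
$$
\mathcal L'\Phi=\partial_r\Phi(0,0)+\tfrac12\tr(\Sigma'\nabla^2_\zeta\Phi(0,0))+\int\big(\Phi(0,\zeta)-\Phi(0,0)-\zeta\cdot\nabla_\zeta\Phi(0,0)\big)\nu'(d\zeta).
$$
Define $\mathcal L''$ from $Z''$ in the same way.

\begin{proposition}\label{p.gen}
If $C_*$ is large enough, then $\mathcal L''\Phi\ge-C\beta$.
\end{proposition}

\begin{proof}
\textit{Step 1. Change of variables.} For $y=(s,z)$ put $u(y)=U(t+\beta s,x+Mz)-U(t,x)$. This function is $C$-Lipschitz and vanishes at $0$. Define affine vector fields $v_0,\dots,v_d$ on $\R^{1+m}$ by
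\begin{gather*}
v_0(y)=\big(\beta^{-1},\,M^{-1}(b+J_0Mz)\big),\\
\sum_{j=1}^dw_jv_j(y)=\big(0,\,M^{-1}(\sigma Tw+J(Tw)Mz)\big).
\end{gather*}
Let $F_{r,w}(y)=y+rv_0(y)+\sum_jw_jv_j(y)$, and write $(g,u)=\int gu\,dy$. Then
$$
\Phi(r,Tw)=U(t,x)+(\kappa,u\circ F_{r,w}).
$$
By \eqref{M}, $|M^{-1}||T||M|\le C\sqrt{h/\beta}=C/K$. Together with the other bounds in \eqref{M}, this gives
\begin{equation}\label{fields}
h|v_0(y)|+\sum_{j=1}^d|v_j(y)|\le C\langle y\rangle/K .
\end{equation}

Let $W=T^{-1}Z'$, and let $y_r$ solve $dy_r=v_0(y_r)dr+\sum_jv_j(y_{r-})dW^j_r$ with $y_0=y$. Let $P_r$ be the semigroup of the same equation when the jumps of $Z'$ outside $S$ are removed and their compensator is kept. By \eqref{upper}, \eqref{big} and \eqref{fields}, $P_r\langle\cdot\rangle^4\le C\langle\cdot\rangle^4$ for $r\le h$.

In the original coordinates, $y_r$ is a solution of \eqref{pert} whose coefficients are the first order Taylor polynomials of $b(\cdot,a)$ and $\sigma(\cdot,a)$ at $x$. The corresponding perturbation satisfies $|e_r|\le C\beta\langle y_{r-}\rangle^2$. Thus \eqref{dpp} with $\vartheta=\tau_1$ gives
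\begin{equation}\label{step}
Eu(y_{\tau_1})-u(y)\ge-C\beta\bar\tau\langle y\rangle^4,\qquad\bar\tau=\int_0^he^{-\Lambda r}dr .
\end{equation}

\textit{Step 2. Estimates for the adjoint.} For $0<\rho\le1/2$, let $\Omega_\rho=\{y+iy':|y'|<\rho\langle y\rangle\}$. For $g$ holomorphic on $\Omega_\rho$, put
$$
\|g\|_\rho=\sup_{y+iy'\in\Omega_\rho}\langle y\rangle^{m+7}|g(y+iy')|.
$$
The function $1+\sum_j(y_j+iy'_j)^2$ has real part at least $\frac34\langle y\rangle^2$ on $\Omega_{1/2}$, so $\|\kappa\|_{1/2}\le C$.

Let $g_{r,w}=(g\circ F_{r,w}^{-1})/\det\nabla F_{r,w}$. For small real $(r,w)$ we have $(g_{r,w},u)=(g,u\circ F_{r,w})$. Let $0<\delta<\rho$, and let $(r,w)$ be complex with $|r|/h+|w|\le cK\delta$. By \eqref{fields}, if $c$ is small then $F_{r,w}^{-1}$ maps $\Omega_{\rho-\delta}$ into $\Omega_\rho$, and
\begin{equation}\label{holo}
\|g_{r,w}\|_{\rho-\delta}\le C\|g\|_\rho .
\end{equation}

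Let $\Gamma/h$ be the adjoint of the generator of $P_r$. Explicitly, let $\tilde\Sigma$ and $\tilde\nu$ be the characteristics of $W$, and let $\tilde S=T^{-1}S$. With all derivatives taken at $(r,w)=(0,0)$,
\begin{align*}
h^{-1}\Gamma g={}&\partial_rg_{r,w}+\tfrac12\tr(\tilde\Sigma\,\nabla_w^2g_{r,w})-\nabla_wg_{r,w}\cdot\int_{\tilde S^c}w'\,\tilde\nu(dw')\\
&+\int_{\tilde S}\big(g_{0,w'}-g-w'\cdot\nabla_wg_{r,w}\big)\tilde\nu(dw').
\end{align*}
Recall that $|w'|\le\sqrt d$ on $\tilde S$. Cauchy's estimates in $(r,w)$, with \eqref{holo}, \eqref{upper} and \eqref{big}, give
$$
\|\Gamma g\|_{\rho-\delta}\le C(K\delta)^{-1}\|g\|_\rho\qquad\text{if }K\delta\ge C .
$$
We apply this $j$ times, with $\delta=1/(4j)$, and get $|\Gamma^j\kappa|\le(Cj/K)^j\kappa$ on $\R^{1+m}$ whenever $K\ge Cj$. Let $N=\lceil2\log(1/h)\rceil$. For $C_*$ large we conclude that
\begin{equation}\label{powers}
|\Gamma^j\kappa|\le6^{-j}\kappa,\qquad 1\le j\le N+1 .
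\end{equation}

\textit{Step 3. Undoing one time step.} Suppose that $\|g\|_{1/4}<\infty$ and that $k$ is continuous with at most linear growth. Then
\begin{equation}\label{dual}
(g,P_rk)=(g,k)+h^{-1}\int_0^r(\Gamma g,P_{r'}k)\,dr',\qquad r\le h .
\end{equation}
For $k\in C_c^\infty$ this is the backward equation integrated by parts; $P_rk$ is smooth with bounded derivatives because the flow is affine. The general case follows by dominated convergence.

Put $\mathcal Iu=\int_{\tilde S^c}(u\circ F_{0,w}-u)\tilde\nu(dw)$. By \eqref{big}, $|\mathcal Iu(y)|\le C\langle y\rangle/h$. Define
$$
\ell_r(g)=h^{-1}(\Gamma g,P_ru)+(g,P_r\mathcal Iu).
$$
Then $\ell_0(\kappa)=\mathcal L'\Phi$, and \eqref{dual} gives $\frac d{dr}\ell_r(g)=h^{-1}\ell_r(\Gamma g)$. Conditioning on the first jump outside $S$ gives
$$
Eu(y_{\tau_1})=e^{-\Lambda h}P_hu(y)+\int_0^he^{-\Lambda r}P_r(\mathcal Iu+\Lambda u)(y)\,dr .
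$$
Integrating against $g$ and using \eqref{dual} once more, we find
\begin{equation}\label{avg}
\frac1{\bar\tau}\int g(y)\big(Eu(y_{\tau_1})-u(y)\big)dy=\frac1{\bar\tau}\int_0^he^{-\Lambda r}\ell_r(g)\,dr=:\bar\ell(g).
\end{equation}

Let $c_i=\bar\tau^{-1}\int_0^he^{-\Lambda r}(r/h)^i\,dr/i!$, so that $c_0=1$ and $0\le c_i\le1/i!$. Let $\sum_jq_j\xi^j$ be the reciprocal of the power series $\sum_ic_i\xi^i$. Then $q_0=1$. Since $\sum_{i\ge1}c_i2^{-i}<1$, induction gives $|q_j|\le2^j$. By \eqref{powers}, the function
$$
\kappa_1=\sum_{j<N}q_j\Gamma^j\kappa
$$
satisfies $0\le\kappa_1\le2\kappa$. Hence \eqref{step} and \eqref{avg} give $\bar\ell(\kappa_1)\ge-C\beta$.

On the other hand, Taylor's formula in $r$ and \eqref{powers} give, for $j<N$,
$$
\Big|\bar\ell(\Gamma^j\kappa)-\sum_{i<N-j}c_i\,\ell_0(\Gamma^{i+j}\kappa)\Big|\le\sup_{r\le h}|\ell_r(\Gamma^N\kappa)|\le Ch^{-1}6^{-N}.
$$
We multiply by $q_j$ and sum over $j$. By the choice of $q_j$, all terms with $0<i+j<N$ cancel. Thus
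$$
|\bar\ell(\kappa_1)-\ell_0(\kappa)|\le Ch^{-1}3^{-N}\le Ch,
$$
and we have proved that $\mathcal L'\Phi\ge-C\beta$.

\textit{Step 4. Moment matching.} Let $u_1(y)=u(y)-p\cdot Mz$. Then $|u_1(y)|\le C\beta|s|+C_0|Mz|^2+D(Mz)$, so $(\kappa,|u_1|)\le C\beta$ by \eqref{M}. For $|w|\le\sqrt d$, the function $\Phi(0,Tw)$ is the sum of an affine function of $w$ and
$$
\Psi(w)=(\kappa_{0,w},u_1).
$$
By \eqref{holo}, $\Psi$ is holomorphic and bounded by $C\beta$ on a complex ball of radius $cK$. For $|w|\le\sqrt d$ it therefore differs from its Taylor polynomial of degree $n-1$ by at most $C\beta(C/K)^n|w|^2$.

The jumps outside $\mathcal S_h$ contribute equally to $\mathcal L'\Phi$ and $\mathcal L''\Phi$. The remaining parts of the two generators agree on polynomials of degree less than $n$. The Taylor remainder has zero Hessian at the origin, so \eqref{upper} gives
$$
|\mathcal L''\Phi-\mathcal L'\Phi|\le C\beta h^{-1}(C/K)^n .
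$$
This is at most $C\beta$ for $C_*$ large, because $K\ge C_*h^{-1/n}$.
\end{proof}

\begin{proof}[Proof of \eqref{goal}]
We keep the same $(t,x)$, $a$ and $M$, and construct a smooth minorant of $\psi$. Write $B=I+rJ_0+J(\zeta)$. Choose $c_0>0$ such that $|B-I|\le1/2$ on the set $\{|r|+|\zeta|\le c_0\}$. On this set let
$$
G_0(r,\zeta)=\chi(t+r,\ x+rb+\sigma\zeta,\ BM(BM)^*).
$$
Then
$$
G_0-\Phi=-C_2\tr\big(BM(BM)^*\big)+\beta\log\det(M^2/\beta^2)+2\beta\log\det B .
$$
By \eqref{M}, this difference is $O(\beta\log(1/\beta))$, and its first and second derivatives are $O(\beta)$.

Mollifying $\psi$ at scale $\beta$ and subtracting a constant gives a smooth $\bar\psi$ with $\psi-C\beta\le\bar\psi\le\psi$. Let $\omega$ be a smooth cutoff with values in $[0,1]$, equal to $1$ for $|r|+|\zeta|\le c_0/2$ and supported in $\{|r|+|\zeta|<c_0\}$. Put
$$
G(r,\zeta)=\omega\,G_0(r,\zeta)+(1-\omega)\,\bar\psi(t+r,x+rb+\sigma\zeta).
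$$
Then $G(r,\zeta)\le\psi(t+r,x+rb+\sigma\zeta)$, with equality at the origin. By \eqref{M}, the derivatives of $G$ of orders one to three are bounded by a constant $C_h$. This constant may depend on $h$ and $\beta$, but not on $(t,x,a)$.

The semiconcavity of $U$ gives $\Phi(0,\zeta)\le U(t,x+\sigma\zeta)+C\beta(1+|\zeta|^2)$. With \eqref{close}, it follows that
$$
(G-\Phi)(0,\zeta)\ge-C\beta\log(1/\beta)\,(1+|\zeta|^2).
$$
We use this bound for the jumps with $|\zeta|>c_0/2$, and the derivative bounds on $G_0-\Phi$ for the rest of the generator. Together with Proposition \ref{p.gen}, this gives $\mathcal L''G\ge-C\beta\log(1/\beta)$. By Dynkin's formula, for $0<\Delta\le1$,
\begin{equation}\label{sub}
E\psi(t+\Delta,\,x+\Delta b+\sigma Z''_\Delta)\ge\psi(t,x)-C\Delta\beta\log(1/\beta)-C_h\Delta^{3/2}.
\end{equation}
This holds for all $t$, $x$ and $a$.

Consider a control for $Z''$ which is constant on the intervals of some dyadic grid. Let $X^\Delta$ be its Euler scheme with a finer dyadic step $\Delta$. Summing \eqref{sub} over the steps gives
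$$
E\psi(1,X_1^\Delta)\ge\psi(0,x)-C\beta\log(1/\beta)-C_h\sqrt\Delta .
$$
We let $\Delta\to0$ with $h$ fixed. Then $X_1^\Delta\to X_1$ in $L^2$. Using \eqref{close} and Proposition \ref{p.U}, we get
$$
Ef(X_1)\ge U(0,x)-C\beta\log(1/\beta)\ge V'_h(x)-C\beta\log(1/\beta).
$$
Every predictable control is a limit in $dt\times dP$-measure of such step controls (see \cite[Section 3.2]{Kb}). The corresponding solutions converge in $L^2$, by continuity of the coefficients and Gronwall's lemma. The inequality therefore holds for all controls, which proves \eqref{goal} and Theorem \ref{t.main}.
\end{proof}

\section{Piecewise constant controls}\label{s.pc}

Taking $Z'=Z$, $S=\mathcal S_h$ and $n$ large in Theorem \ref{t.main} gives the following result.

\begin{corollary}[First order convergence]\label{c.pc}
Assume $\mathbf{(H)}$. Then
$$0\le V_h(x)-V(x)\le Ch\log^3(1/h),
$$
and the expected number of dates is at most $C/h$. If $Z$ is a Brownian motion, $V_h$ is the value for controls which are constant on the intervals $(kh,(k+1)h]$.
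\end{corollary}

\paragraph{Rate-optimality}
The exponent in Corollary \ref{c.pc} cannot be improved.

\begin{example}
Let $Z$ be a real Brownian motion, $A=[-1,1]$, $x=0$, $f(x)=x_2$, and
$$
dX^1=dZ,\qquad dX^2=(a_t-\sin X^1)^2dt .
$$
The control $a_t=\sin Z_t$ gives $V=0$. If $1/h$ is an integer, then
$$
V_h=\sum_{k<1/h}\int_{kh}^{(k+1)h}E\operatorname{Var}(\sin Z_s\mid\mathcal F_{kh})\,ds\ge ch .
$$
\end{example}

\paragraph{Comparison with the Euler scheme}
The Euler scheme introduces noise in directions where the equation has none, and the controller can exploit it.

\begin{example}
Keep $Z$, $A$ and $h$ as above. Let $x=0$, $f(x)=x_3$, and
$$
dX^1=dZ,\quad dX^2=\cos X^1dZ-\tfrac12\sin X^1dt,\quad dX^3=a_t\sin(X^2-\sin X^1)\,dt .
$$
Then $X^2=\sin X^1$, so $V=V_h=0$. Let $\hat X$ be the Euler scheme, and put $R_k=\sin\hat X^1_{kh}-\hat X^2_{kh}$ and $\underline s=h\lfloor s/h\rfloor$. We have
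$$
R_k=\int_0^{kh}(\cos Z_s-\cos Z_{\underline s})\,dZ_s-\frac12\int_0^{kh}(\sin Z_s-\sin Z_{\underline s})\,ds .
$$
For $1/2\le kh\le1$, the first integral has second moment at least $ch$ and fourth moment at most $Ch^2$. By It\^o's formula, the second integral is $O(h)$ in $L^4$. H\"older's inequality then gives $E|\sin R_k|\ge c\sqrt h$ for small $h$. The value of the Euler scheme is therefore
$$
-h\sum_{k<1/h}E|\sin R_k|\le-c\sqrt h ,
$$
although all the data are smooth.
\end{example}

\section{Finite intensity schemes}\label{s.fi}

In this section $\Sigma=0$. Suppose that $Z'$ has no Gaussian part and has finite intensity $\lambda=\nu'(\R^d)$. Take $S=\emptyset$, so that every jump of $Z'$ is a date. Between the dates the state solves the ordinary differential equation
$$
\dot\xi_r=b(\xi_r,a)-\sigma(\xi_r,a)\int\zeta\,\nu'(d\zeta),\qquad \xi_0=x .
$$
Hence $V'_h=v(0,\cdot)$, where $v(1,\cdot)=f$ and, with $\theta=h\wedge(1-t)$,
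$$
v(t,x)=\inf_{a\in A}\Big\{e^{-\lambda\theta}v(t+\theta,\xi_\theta)+\int_0^\theta e^{-\lambda r}\!\int v(t+r,\xi_r+\sigma(\xi_r,a)\zeta)\,\nu'(d\zeta)\,dr\Big\}.
$$
As in \cite{Ta}, we assume that the ordinary differential equation is solved exactly.

The 3-moment scheme of \cite[Section 3]{Ta}, with truncation level $1$, replaces the part of a L\'evy measure $\mu$ in $\mathbb B$ by a measure on the unit sphere. The new measure has the same second and third moments, and its mass is $\int_{\mathbb B}|w|^2\mu(dw)$. We apply this construction to $T^{-1}Z$ and map the result back by $T$.

\begin{corollary}[The 3-moment scheme]
Assume $\mathbf{(H)}$ and $\Sigma=0$. For every L\'evy measure, the scheme just described has intensity at most $C/h$ and satisfies
$$
|V'_h(x)-V(x)|\le Ch^{1/2}\log(1/h).
$$
\end{corollary}

\begin{proof}
Since $T\mathbb B\subset\mathcal S_h$, the scheme is an approximation of order $4$. Its intensity is at most $C/h$ by \eqref{upper}. After enlarging $L$, we may apply Theorem \ref{t.main} with $S=\emptyset$.
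\end{proof}

For higher orders we take $d=1$ and use the stable-like assumption of \cite{Ta}.
\begin{description}
\item[$\mathbf{(H-\alpha)}$] There are $\alpha\in(0,2)$ and $c_\pm\ge0$, with $c_++c_->0$, such that $\varepsilon^\alpha\nu((\varepsilon,\infty))\to c_+$ and $\varepsilon^\alpha\nu((-\infty,-\varepsilon))\to c_-$ as $\varepsilon\downarrow0$.
\end{description}
Fix an even integer $n\ge4$. For small $\varepsilon$, the construction of \cite[Section 4]{Ta} gives a positive measure $\nu_\varepsilon$ which equals $\nu$ outside $[-\varepsilon,\varepsilon]$. It has the same moments as $\nu$ of orders $2,\dots,n-1$, and its mass $\lambda_\varepsilon$ is asymptotic to a positive multiple of $\varepsilon^{-\alpha}$. The nodes required there can be obtained by Gaussian quadrature on each half-line.

\begin{corollary}[Stable-like behavior]\label{c.stable}
Assume $\mathbf{(H)}$, $\mathbf{(H-\alpha)}$ and $\Sigma=0$. Let $\nu'=\nu_\varepsilon$ and $h=R\varepsilon^\alpha$, where $R$ is a sufficiently large constant. Then the expected number of dates is $O(\lambda_\varepsilon)$, and
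$$
\sup_x|V'_h(x)-V(x)|=O\big(\lambda_\varepsilon^{-1+2/n}\log\lambda_\varepsilon\big)\qquad\text{as }\varepsilon\to0 .
$$
\end{corollary}

\begin{proof}
The number $l$ in \eqref{MR} for $\eta=Z_h$ satisfies $h\nu(\{|\zeta|>l\})\le1$. By $\mathbf{(H-\alpha)}$, $E|Z_h|$ is therefore at least a positive multiple of $h^{1/\alpha}$ for small $h$. So $[-\varepsilon,\varepsilon]\subset\mathcal S_h$ if $R$ is large, and $\nu_\varepsilon$ defines an approximation of order $n$. Since $h\lambda_\varepsilon$ is bounded above and below, Theorem \ref{t.main} applies with $S=\emptyset$ after enlarging $L$.
\end{proof}

\begin{remark}
Corollary \ref{c.stable} is mainly of interest for $\alpha>1$. In that case, for large $n$, the error is much smaller than the size $\varepsilon$ of the modified jumps. We do not know whether these schemes can exceed order one for such processes. Nor have we determined the best power of the logarithm in Corollary \ref{c.pc}.
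\end{remark}

\end{document}
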